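\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\De}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lip}{\mathrm{Lip}}
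\DeclareMathOperator{\Off}{Off}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}

\title{A cavity method for controlled diffusion processes:\\ turnpike property and Hessian bounds\\ uniformly in the number of agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the optimal control of $N$ weakly dissipative diffusion processes coupled through a running cost that need not be convex, symmetric or sparse. Our main assumption is spectral: the Hessian of the cost is bounded in operator norm, and its off-diagonal part is bounded below by a small negative constant that does not depend on $N$. This covers Lasry--Lions monotone interactions of any strength, weak interactions on arbitrary networks, and disordered interactions of Sherrington--Kirkpatrick type. We prove two-sided Hessian bounds for the Hamilton--Jacobi--Bellman equation, exponential $W_2$-contraction of the optimal dynamics and a global exponential turnpike theorem, with constants independent of both $N$ and the time horizon. As a consequence, a class of non-convex many-body Schr\"odinger operators has a spectral gap that is uniform in $N$. The proof combines coupling by reflection for a single agent with a cavity argument on path space.
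\end{abstract}

\section{Introduction and statement of the main results}

The turnpike property says that the solutions of a control problem with a long horizon stay close to a stationary state, except near the two ends of the time interval. For deterministic non-convex problems the basic results are local \cite{TZ}. Conforti \cite{Con} showed that noise makes the property global. Using coupling by reflection, he obtained uniform in time gradient and Hessian bounds for the Hamilton--Jacobi--Bellman (HJB) equation, and an exponential turnpike theorem, for drifts that are dissipative only at large distances. He also proposed to extend this theory to problems of McKean--Vlasov type, that is, to large populations of interacting agents.

When the estimates of \cite{Con} are applied to a system of $N$ agents, the rate they give tends to zero as $N$ grows. This is not only a defect of the proof, since large controlled systems have phase transitions (Example \ref{ex:phase}). One is therefore led to ask which interactions preserve the turnpike property at a rate independent of $N$. The available answers rely either on convexity in the state variable or on the existence of a mean field limit. In this article we give an answer that uses neither. It is a condition on the spectrum of the Hessian of the cost, and its smallness part concerns only the \emph{negative} spectrum of the \emph{off-diagonal} blocks. Our results can be summarized as follows.
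\begin{itemize}
\item Theorem \ref{thm:value} concerns the value function. It gives two-sided Hessian bounds, convergence to a solution of the ergodic HJB equation, and exponential $W_2$-contraction of the optimal dynamics, uniformly in $N$ and in the horizon.
\item Theorem \ref{thm:turnpike} is a global exponential turnpike theorem for states, controls and values, with constants independent of $N$. The initial law is arbitrary, and the terminal cost may couple the agents strongly.
\end{itemize}
We compare these results with the literature at the end of this section.

\paragraph{Notation.}
We set $n=Nd$ and write $x=(x_1,\dots,x_N)\in(\R^d)^N=\R^n$. The vector $x_{-i}$ is $x$ without its $i$-th component, $\nabla_i$ is the gradient in $x_i$, and $\iota_i:\R^d\to\R^n$ is the inclusion of the $i$-th factor. Components of processes and vector fields carry upper indices. We denote by $|\cdot|$ the Euclidean norm, by $\|\cdot\|$ the operator norm of a linear or multilinear map, and by $\|\cdot\|_{\rm HS}$ the Hilbert--Schmidt norm. For an $n\times n$ matrix $H$, $\Diag H$ consists of its $N$ diagonal $d\times d$ blocks and $\Off H=H-\Diag H$. Note that $\|\Off H\|\le2\|H\|$. Inequalities between symmetric matrices are in the sense of quadratic forms. The set of $C^1$ functions with bounded gradient is $C^1_\lip$. Finally, $W_2$ is the quadratic Wasserstein distance on the set $\cP_2$ of probability measures with a second moment.

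\subsection{A class of stochastic control problems}

An \emph{admissible system} with initial law $\nu\in\cP_2(\R^n)$ consists of a filtered probability space carrying an $n$-dimensional Brownian motion $B$, an initial condition $X_0\sim\nu$, and a progressively measurable control $u$ with $\E\int_0^T|u_t|^2\De t<\infty$. The state and the cost are
\begin{equation}\label{eq:problem}
\De X^i_t=\big(b^i(X^i_t)+u^i_t\big)\De t+\De B^i_t,\qquad
\mathcal C^{T,g}(u)=\E\Big[\int_0^T\Big(\sum_{i=1}^N\ell^i(u^i_t)+F(X_t)\Big)\De t+g(X_T)\Big].
\end{equation}
Any other constant noise intensity reduces to this case by scaling. For $\omega\ge0$, a system is \emph{$\omega$-optimal} if its cost exceeds by at most $\omega$ the infimum over all systems with the same initial law. The value function $\varphi^{T,g}_t(x)$ is the infimum for the horizon $T-t$ and $\nu=\delta_x$, and we abbreviate $\varphi^T=\varphi^{T,0}$. We also set
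\[
b(x)=(b^i(x_i))_{i\le N},\qquad \ell(u)=\sum_i\ell^i(u_i),\qquad h(p)=\sup_u\{-p\cdot u-\ell(u)\}=\sum_ih^i(p_i).
\]
Throughout, $\kappa\in(0,1]$ and $M\ge1$ are fixed, and $b^i,\ell^i$ and the functions $F_0,F_1$ below are of class $C^\infty$. The first assumption concerns the individual agents.

\begin{assumption}\label{ass:agents}
For every $i$:
\begin{enumerate}[(i)]
\item $\ip{b^i(y)-b^i(y')}{y-y'}\le-\kappa|y-y'|^2+M|y-y'|$, and $|b^i(0)|,\|\nabla b^i\|,\|\nabla^2b^i\|\le M$;
\item $M^{-1}I\le\nabla^2\ell^i\le MI$, and $|\nabla\ell^i(0)|,\|\nabla^3\ell^i\|\le M$.
\end{enumerate}
\end{assumption}

It follows that $M^{-1}I\le\nabla^2h^i\le MI$, $|\nabla h^i(0)|\le M^2$ and $\|\nabla^3h^i\|\le M^4$. The second assumption concerns the interaction.

\begin{assumption}\label{ass:cost}
We have $F=F_0+F_1$, where for some $\varepsilon>0$:
\begin{enumerate}[(i)]
\item $\|\nabla^2F_j\|\le M$ and $\Off\nabla^2F_j\ge-\varepsilon I$ for $j=0,1$;
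\item $|\nabla_iF_0|\le M$ for every $i$;
\item either $F_1=0$, or all the $b^i$ are affine, $|\nabla F_1(0)|\le M\sqrt N$ and $\|\Diag\nabla^2F_1\|\le\varepsilon$.
\end{enumerate}
\end{assumption}

Item (i) is the main hypothesis, and item (ii) is the Lipschitz condition of \cite{Con} imposed agent by agent. The term $F_1$ allows for interactions of quadratic growth and may be ignored on a first reading. The constant $M$ is arbitrary, so each agent may face a strongly non-convex problem and the interaction may be large. We measure the influence of the others on agent $i$ by
\begin{equation}\label{eq:epsi}
\varepsilon_i=\sum_{j=0,1}\sup_x\|(\Off\nabla^2F_j(x))\,\iota_i\|\le2\sqrt{2M\varepsilon}.
\end{equation}
To see the inequality, let $H=\Off\nabla^2F_j$ and take the $i$-th diagonal block of $(H+\varepsilon I)^2\le(2M+\varepsilon)(H+\varepsilon I)$.

\subsection{Large-time behavior of the value function}

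The HJB equation for $\varphi^T$ and its ergodic version are
\begin{align}
\partial_t\varphi+\tfrac12\Delta\varphi+b\cdot\nabla\varphi-h(\nabla\varphi)+F&=0,\qquad\varphi_T=0,\label{eq:HJB}\\
\tfrac12\Delta\varphi^\infty+b\cdot\nabla\varphi^\infty-h(\nabla\varphi^\infty)+F&=\alpha.\label{eq:ergodic}
\end{align}
The corresponding drifts are $\beta^T_t=b-\nabla h(\nabla\varphi^T_t)$ and $\beta^\infty=b+u^\infty$, where $u^\infty=-\nabla h(\nabla\varphi^\infty)$.

\begin{theorem}\label{thm:value}
There exist $\varepsilon_0,\lambda,C>0$, depending only on $(d,\kappa,M)$, with the following property. Let $N\ge1$ and let Assumptions \ref{ass:agents}--\ref{ass:cost} hold with $\varepsilon\le\varepsilon_0$. Then, for all $0\le s\le t\le T$:
\begin{enumerate}[(i)]
\item $\varphi^T$ is a smooth solution of \eqref{eq:HJB} and
\begin{equation}\label{eq:hess}
\|\nabla^2\varphi^T_t\|\le C,\qquad\|(\Off\nabla^2\varphi^T_t)\,\iota_i\|\le C\varepsilon_i\quad\text{for every }i.
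\end{equation}
\item There is a smooth solution $(\alpha,\varphi^\infty)$ of \eqref{eq:ergodic} with $\varphi^\infty(0)=0$ that satisfies \eqref{eq:hess} and
\[
|\nabla\varphi^T_t(x)-\nabla\varphi^\infty(x)|\le C(\sqrt N+|x|)\,e^{-\lambda(T-t)}.
\]
\item Let $P_{s,t}$ be the transition operators of $\De X_t=\beta_t(X_t)\De t+\De B_t$, where $\beta=\beta^T$ or $\beta=\beta^\infty$. For all $\psi\in C^1_\lip$ and $\nu,\nu'\in\cP_2$,
\begin{align}
|\nabla P_{s,t}\psi|&\le Ce^{-\lambda(t-s)}\big(P_{s,t}|\nabla\psi|^2\big)^{1/2},\label{eq:grad}\\
W_2(\nu P_{s,t},\nu'P_{s,t})&\le Ce^{-\lambda(t-s)}W_2(\nu,\nu').\label{eq:W2}
\end{align}
\item The diffusion with drift $\beta^\infty$ has a unique invariant law $\mu^\infty$. It satisfies $\int|x|^2\De\mu^\infty\le CN$ and the Poincar\'e inequality $\Var_{\mu^\infty}(\psi)\le C\int|\nabla\psi|^2\De\mu^\infty$.
\end{enumerate}
\end{theorem}

For quadratic control costs, item (iv) is a statement about ground states.

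\begin{cor}\label{cor:gap}
Let $F$ satisfy Assumption \ref{ass:cost} with $b^i(y)=-\kappa y$ and $\varepsilon\le\varepsilon_0$. Then the operator $-\frac12\Delta+\frac{\kappa^2}2|x|^2+F(x)$ on $L^2(\R^{Nd})$ has a simple ground state, and its spectral gap is bounded below by a positive constant depending only on $(d,\kappa,M)$.
\end{cor}

\subsection{An exponential turnpike estimate}

The turnpike is the law $\mu^\infty$, together with the feedback $u^\infty$. We now allow any terminal cost $g$ such that $g$ or $g-\varphi^\infty$ is Lipschitz. No condition is imposed on the way $g$ couples the agents.

\begin{theorem}\label{thm:turnpike}
Under the hypotheses of Theorem \ref{thm:value} there exist $\lambda,C>0$, depending only on $(d,\kappa,M)$, such that the following holds. Let $(X,u)$ be $\omega$-optimal for \eqref{eq:problem} with initial law $\nu$, and set
\[
\Theta(\nu)=\min\Big\{\|g-\varphi^\infty\|_\lip^2,\ N+\|g\|_\lip^2+\int|x|^2\De\nu\Big\}.
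\]
\begin{enumerate}[(i)]
\item For $0\le t\le T$,
\[
\E\int_0^t|u_s-u^\infty(X_s)|^2\De s\le C\big(\Theta(\nu)e^{-\lambda(T-t)}+\omega\big).
\]
\item For $0\le t\le T$,
\[
W_2^2(\Law(X_t),\mu^\infty)\le C\big(W_2^2(\nu,\mu^\infty)e^{-\lambda t}+\Theta(\nu)e^{-\lambda(T-t)}+\omega\big).
\]
\item There is $c_g\in\R$ such that, for all $T\ge4$ and $x\in\R^n$,
\[
|\varphi^{T,g}_0(x)-\alpha T-\varphi^\infty(x)-c_g|\le C\big(N+|x|^2+\Theta(\delta_x)\big)e^{-\lambda T}.
\]
\end{enumerate}
\end{theorem}

If $|\nabla_ig|$ and $\E|X^i_0|^2$ are of order one, then $\Theta(\nu)$ and $W_2^2(\nu,\mu^\infty)$ are at most of order $N$. After division by $N$, these are therefore estimates per agent in which $N$ no longer appears.

The second bound in \eqref{eq:hess} also controls the cost of decentralization.

\begin{cor}\label{cor:dist}
Under the same hypotheses, for every $x$ and $T$ there is a feedback control in which each $u^i_t$ depends only on $(t,X^i_t)$ and whose cost from $X_0=x$ satisfies $\mathcal C^{T,0}(u)\le\varphi^T_0(x)+CT\sum_i\varepsilon_i^2$.
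\end{cor}

In the first two examples below, one may add to $F_0$ any sum $\sum_if^i(x_i)$ in which the $f^i$ have uniformly bounded first and second derivatives.

\begin{example}[Monotone interactions of any strength]
Let $F_0(x)=N\mathcal F(\frac1N\sum_i\delta_{x_i})$, where $\mathcal F$ is smooth, has bounded first and second order intrinsic derivatives, and is convex along mixtures. This is the Lasry--Lions condition. The kernel $D^2_{mm}\mathcal F(m,\cdot,\cdot)$ is then positive semidefinite, so $\Off\nabla^2F_0\ge-O(1/N)I$ and our results apply for all large $N$. Symmetry is not needed. Consider
\[
F_0(x)=\tfrac12\sum_{i\ne j}w_{ij}W(x_i-x_j),\qquad w=w^\top,\quad\max_i\sum_j|w_{ij}|\le1,
\]
with $W$ even and $\nabla W,\nabla^2W$ bounded. If $w\ge0$ as a matrix and $W$ is of positive type, the Schur product theorem gives $\varepsilon=\|\nabla^2W(0)\|\max_iw_{ii}$. This includes Kac interactions of large but fixed range on arbitrarily large lattices.
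\end{example}

\begin{example}[Weak and disordered interactions]
The same pair interaction is admissible on any weighted graph, without sign conditions, if $\|\nabla^2W\|$ is small. Next take $d=1$, affine drifts and $F_1(x)=\frac{\theta}{\sqrt N}\sum_{i<j}g_{ij}x_ix_j$, with independent standard Gaussians $g_{ij}$. Then $\|\nabla^2F_1\|\to2\theta$ in probability, so for $0<\theta<\varepsilon_0/2$ our results apply with probability tending to one. Here $\sum_j|\nabla_i\nabla_jF_1|$ is of order $\sqrt N$, so conditions of Dobrushin type fail.
\end{example}

\begin{example}[The lower bound is needed]\label{ex:phase}
Take $d=1$, $b^i(y)=-y$, $\ell^i(u)=u^2/2$ and $F_0=aN\cos\bar x$, where $\bar x=\frac1N\sum_ix_i$ and $a>1$. Both assumptions hold with $\varepsilon=M=a$. The ground state of the operator in Corollary \ref{cor:gap} factorizes, and $\bar x$ is governed by $-\frac1{2N}\partial_s^2+NV(s)$ with $V(s)=s^2/2+a\cos s$. A Gaussian trial function gives $\int V(\bar x)\De\mu^\infty\le\min V+O(1/N)$. Since $V$ is even and $V(0)>\min V$, the variance of $\bar x$ stays bounded away from zero, while $|\nabla\bar x|^2=1/N$. Hence the Poincar\'e constant is at least of order $N$, and \eqref{eq:grad} cannot hold uniformly in $N$.
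\end{example}

\begin{remark}
We do not optimize $\varepsilon_0$. Compared with \cite{Con}, we require more regularity and an additive control, and our constants depend on the dimension $d$ of one agent. The agents interact only through the costs.
\end{remark}

\paragraph{Large systems of controlled diffusions.}
At the level of the mean field limit, exponential turnpike theorems are known under Lasry--Lions monotonicity \cite{CLLP,CP}, under a small defect of monotonicity \cite{CiP} and, by an extension of the coupling method of \cite{Con}, for small interactions \cite{CCDE}. For finitely many agents, estimates uniform in $N$ and $T$ are available for linear-quadratic mean field problems \cite{BJ} and under displacement monotonicity \cite{CZ}, which for control problems amounts to convexity.

The closest long-time result is due to Wang and Yan \cite{WY}. It covers mildly non-monotone mean field costs, strongly correlated boundary data and also a common noise, which we do not treat. They bound the entropy of the particle system relative to a product of mean field flows, up to an additive consistency error. Our estimates involve no reference product measure and no such error, and they apply when $\mu^\infty$ is not close to a product. To our knowledge, the two-sided bound \eqref{eq:hess} and the contraction \eqref{eq:W2} were not known uniformly in $N$ and $T$ for non-convex interacting agents under a condition on the spectrum alone.

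The study of many agents without symmetry was developed by Jackson and Lacker \cite{JL} for convex or small data. They single out a dimension-free lower bound on the Hessian of the value function as the main obstacle in the non-convex case. Corollary \ref{cor:dist} follows by inserting Theorem \ref{thm:value} into their construction. The condition $\Off\nabla^2F\ge-\varepsilon I$ is the Lasry--Lions semimonotonicity used for games by Cirant and Redaelli \cite{CR} and by Cirant, Jackson and Redaelli \cite{CJR}. From \cite{CR} we take the idea of propagating such a condition by a bootstrap. In these works the constants and the admissible defect of monotonicity depend on the horizon.

\paragraph{Spectral conditions for uncontrolled systems.}
Componentwise coupling by reflection \cite{Eb} gives dimension-free rates under conditions of Dobrushin type. For Gibbs measures, conditions on the operator norm of the interaction appear in \cite{BB,AJKPV}, and mean field energies that are convex along mixtures are treated in \cite{SW,CNZ}. Those proofs use the explicit density of the measure. Here the optimal drift is unknown, time-dependent and in general not a gradient. Uniform gaps for Schr\"odinger operators are classical for uniformly convex potentials \cite{BL} and for weak short-range interactions on lattices \cite{Ya}.

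\paragraph{Idea of the proof.}
Along optimal trajectories, $A=\Off\nabla^2\varphi^T$ solves a Riccati equation whose linear part is the linearized dynamics of the individual agents. For non-convex agents this dynamics may expand in mean square. It does contract, however, when it is tested against a gradient, and the $i$-th row of $A$ is a gradient in $x_i$. To use this, we compare the law of the system with a \emph{cavity measure} under which agent $i$ is independent of the others. The error for agent $i$ is proportional to the $i$-th component of a vector, so the errors add up in $\ell^2$ rather than in $\ell^1$. This is why an operator norm suffices. The sign of the quadratic term in the Riccati equation then lets $A$ be large, provided it is almost nonnegative. The name and the general idea of removing one particle come from spin glass theory \cite{MPV}.

\paragraph{Organization of the article.}
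Section \ref{sec:prelim} collects the tools we need and proves an estimate for a single agent. Section \ref{sec:proofs} contains the proofs of the main results. Three technical points are deferred to the Appendix.

\section{Preliminaries on coupling by reflection and gradient estimates}\label{sec:prelim}

\subsection{Known results}

Consider, in any dimension, $\De X_t=\beta_t(X_t)\De t+\De B_t$ with $X_0=x$, where $\beta$ and $\nabla\beta$ are continuous and $\|\nabla\beta\|\le L$. The \emph{tangent process} $\xi^v$ solves $\dot\xi_t=\nabla\beta_t(X_t)\xi_t$ with $\xi_0=v$. For $\psi\in C^1_\lip$ we have $\partial_vP_{0,t}\psi(x)=\E\ip{\nabla\psi(X_t)}{\xi^v_t}$.

We use three standard facts. First, the Bismut formula \cite{EL}, $\partial_vP_{0,t}f(x)=t^{-1}\E[f(X_t)\int_0^t\ip{\xi^v_s}{\De B_s}]$, gives
\begin{equation}\label{eq:bismut}
|\partial_vP_{0,t}f(x)|^2\le t^{-1}\sup_{s\le t}\E|\xi^v_s|^2\,\Var f(X_t)\le t^{-1}e^{2Lt}|v|^2\Var f(X_t)
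\end{equation}
for continuous $f$ that are bounded or Lipschitz. Second, Wang's Harnack inequality \cite{Wa} gives, for $f\ge0$,
\begin{equation}\label{eq:harnack}
(P_{s,s+1}f(y))^{4/3}\le P_{s,s+1}(f^{4/3})(y')\,e^{C_L|y-y'|^2}.
\end{equation}
Third, by Kuwada's duality \cite{Ku}, \eqref{eq:grad} implies \eqref{eq:W2} with the same constants.

Let $\cK(L_0)$ be the class of time-dependent drifts $a$ on $\R^d$ such that $a$ and $\nabla a$ are continuous and
\begin{equation}\label{eq:class}
\|\nabla a_t\|\le L_0,\qquad\ip{a_t(y)-a_t(y')}{y-y'}\le-\tfrac\kappa2|y-y'|^2+L_0|y-y'|.
\end{equation}
For $a\in\cK(L_0)$, the coupling by reflection $(Y,Y')$ of two solutions started at $y$ and $y'$ satisfies
\begin{equation}\label{eq:reflection}
\E|Y_t-Y'_t|\le Ce^{-\lambda t}|y-y'|\quad(t\ge0),\qquad\PP[Y_t\ne Y'_t]\le Ce^{-\lambda t}|y-y'|\quad(t\ge1),
\end{equation}
where $C,\lambda>0$ depend only on $\kappa$ and $L_0$. See \cite{Eb} and \cite[Prop.~2.2]{Con}.

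\subsection{An effective Jacobian for one agent}

The next lemma says that, when tested against gradients, the Jacobian of the flow can be replaced by an exponentially small matrix. Stronger gradient estimates were obtained by Lu \cite{Lu} for time-independent gradient drifts. We need general drifts, so we give a proof.

\begin{lemma}\label{lem:one}
There exist $C_0,\lambda_0>0$, depending only on $(d,\kappa,L_0)$, such that the following holds with $\rho_t=C_0e^{-\lambda_0t}$. Let $a\in\cK(L_0)$, let $\De Y_t=a_t(Y_t)\De t+\De B_t$ with $Y_0$ deterministic, and let $\bar J$ solve $\frac{\De}{\De t}\bar J_t=\nabla a_t(Y_t)\bar J_t$ with $\bar J_0=I$. For each $t$ there is a Borel map $m_t:\R^d\to\R^{d\times d}$ such that, for all $e\in\R^d$ and $f\in C^1_\lip$,
\[
\E\ip{\nabla f(Y_t)}{\bar J_te}=\E\ip{\nabla f(Y_t)}{m_t(Y_t)e},\qquad\|m_t(Y_t)e\|_{L^4}\le\rho_t|e|.
\]
\end{lemma}

\begin{proof}
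After subtracting from $Y$ the solution of $\dot z=a_t(z)$, $z_0=Y_0$, we may assume that $Y_0=0$ and $a_t(0)=0$. It\^o's formula and \eqref{eq:class} then give
\begin{equation}\label{eq:gauss}
\sup_t\E\exp(\kappa|Y_t|^2/4)\le C.
\end{equation}
We will show that
\begin{equation}\label{eq:43}
|\nabla P_{0,t}f(0)|\le Ce^{-\lambda_0t}\|\nabla f(Y_t)\|_{L^{4/3}}.
\end{equation}
The columns of $m_t$ are then given by the Hahn--Banach theorem in $L^{4/3}(\Law(Y_t);\R^d)$. By homogeneity, assume $\|\nabla f(Y_t)\|_{L^{4/3}}\le1$.

Two solutions driven by the same noise from $y$ and $y'$ are at distance at most $e^{-\kappa s/2}|y-y'|+2L_0/\kappa$ after time $s$. Let $1\le\tau\le t$. We use this coupling for a time $\tau-1$, and then \eqref{eq:harnack} and Jensen's inequality, to obtain
\[
\big(P_{t-\tau,t}|\nabla f|(y)\big)^{4/3}\le P_{t-\tau,t}|\nabla f|^{4/3}(y')\,\exp\big(C+Ce^{-\kappa\tau}|y-y'|^2\big),
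\]
with $C$ independent of $\tau$. Integrate $y'$ against $\Law(Y_{t-\tau})$ over a ball of mass at least $1/2$, whose radius is bounded by \eqref{eq:gauss}. For $\tilde f=P_{t-\tau,t}f$ this gives
\[
|\nabla\tilde f(y)|\le e^{L_0\tau}P_{t-\tau,t}|\nabla f|(y)\le Ce^{L_0\tau}\exp(Ce^{-\kappa\tau}|y|^2).
\]
Fix $\tau$ so large that $Ce^{-\kappa\tau}\le\kappa/32$. By \eqref{eq:gauss}, $\|\tilde f(Y_{t-\tau})-\tilde f(0)\|_{L^4}\le C$.

For $t\le\tau+2$, \eqref{eq:43} follows from $\|\bar J_t\|\le e^{L_0t}$. For $t>\tau+2$, let $Y'_1$ be an independent copy of $Y_1$, and couple by reflection from time $1$ on. By \eqref{eq:bismut}, Jensen's inequality and the Cauchy--Schwarz inequality,
\[
|\nabla P_{0,t}f(0)|^2\le C\Var\big(P_{1,t-\tau}\tilde f(Y_1)\big)\le C\,\E|\tilde f(Y_{t-\tau})-\tilde f(Y'_{t-\tau})|^2\le C\,\PP[Y_{t-\tau}\ne Y'_{t-\tau}]^{1/2}.
\]
Now \eqref{eq:43} follows from \eqref{eq:reflection}.
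\end{proof}

\section{Proofs}\label{sec:proofs}

Until the end of Section \ref{sec:hess} we assume in addition that $F$ is Lipschitz. Its Lipschitz constant will not enter the estimates. We fix $T$ and write $\varphi=\varphi^T$, $\beta=\beta^T$ and $\cL=\frac12\Delta+\beta\cdot\nabla$.

\subsection{Optimality conditions}

\begin{lemma}\label{lem:reg}
The function $\varphi$ is a smooth solution of \eqref{eq:HJB}, and the feedback $-\nabla h(\nabla\varphi)$ is optimal. Moreover $\nabla\varphi$ and $\nabla^2\varphi$ are bounded on $[0,T]\times\R^n$, by constants that may depend on all the data.
\end{lemma}

The proof is in the Appendix. We introduce the matrix fields
\[
\Gamma=\nabla^2\varphi,\quad D=\Diag\Gamma,\quad A=\Off\Gamma,\quad G=\Off\nabla^2F,\quad Q=\nabla^2h(\nabla\varphi),\quad\Lambda=\nabla b-QD.
\]
The matrices $D,Q,\Lambda$ are block diagonal, with blocks $D_i,Q_i,\Lambda_i$. Also $-2\varepsilon I\le G\le4MI$ and $\|G\iota_i\|\le\varepsilon_i$. Differentiating \eqref{eq:HJB} gives
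\begin{align}
(\partial_t+\cL)\nabla\varphi&=-\nabla b^\top\nabla\varphi-\nabla F,\label{eq:d1}\\
(\partial_t+\cL)\Gamma&=\Gamma Q\Gamma-\Gamma\nabla b-\nabla b^\top\Gamma-\nabla\varphi\cdot\nabla^2b-\nabla^2F.\label{eq:d2}
\end{align}
The term $\nabla\varphi\cdot\nabla^2b$ is block diagonal. With $R=\Diag(AQA)\ge0$ we therefore have
\begin{equation}\label{eq:riccati}
(\partial_t+\cL)A=AQA-A\Lambda-\Lambda^\top A-R-G,\qquad\nabla\beta=\Lambda-QA.
\end{equation}

\subsection{Uniform gradient estimate}

\begin{lemma}\label{lem:UV}
There are a constant $M_1=M_1(\kappa,M)$ and a decomposition $\nabla_i\varphi=U^i+V^i$ such that $|U^i|\le M_1$, $U^i_T=0$ and, for $t\le t'\le T$,
\begin{equation}\label{eq:U}
U^i_t=P_{t,t'}U^i_{t'}+\int_t^{t'}P_{t,s}\big((\nabla b^i)^\top U^i_s+\nabla_iF_0\big)\De s.
\end{equation}
Here $V^i=0$ if $F_1=0$, and otherwise
\begin{equation}\label{eq:V}
V^i_t=\int_t^Te^{(s-t)(\nabla b^i)^\top}P_{t,s}\nabla_iF_1\De s.
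\end{equation}
\end{lemma}

\begin{proof}
If $F_1\ne0$, then $\nabla b^i$ is a constant matrix and $\|e^{t\nabla b^i}\|\le e^{-\kappa t}$. Define $U^i$ by \eqref{eq:V} with $F_0$ in place of $F_1$. The claims follow from \eqref{eq:d1} by variation of constants, with $|U^i|\le M/\kappa$.

If $F_1=0$, then \eqref{eq:U} is the integral form of \eqref{eq:d1}. To bound $U^i=\nabla_i\varphi$ we apply the controlled reflection coupling of \cite[Lemma 3.1]{Con} to agent $i$ alone. Let $x$ and $x'$ differ only in the $i$-th component, and let $(X,u)$ be optimal from $(t,x)$. Run $X'$ from $x'$ with the same control process, the same noises $B^j$ for $j\ne i$, and the reflected noise for agent $i$. Then $X'^j=X^j$ for $j\ne i$. The control cancels in the equation for $X^i-X'^i$, so the first bound in \eqref{eq:reflection} holds for this pair, with constants depending on $\kappa$ and $M$. Hence
\[
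\varphi_t(x')-\varphi_t(x)\le M\int_t^T\E|X^i_s-X'^i_s|\De s\le M_1|x_i-x'_i|.\qedhere
\]
\end{proof}

\subsection{The bootstrap hypothesis}

We now fix several constants, all depending only on $(d,\kappa,M)$. Choose $K$ so large that
\begin{equation}\label{eq:K}
3M_1\sqrt{L_0}+6M(M_1+1)+2\le K,\qquad\text{where }L_0=M+2MK.
\end{equation}
Let $\rho$ be given by Lemma \ref{lem:one} for this $L_0$. With norms taken on $(0,\infty)$, set
\[
K'=1+32M\|\rho\|_{L^2}^2,\qquad C_1=\Big(2\rho_0+2\|\rho\|_{L^2}+2\big(\|\rho\|_{L^1}+\|\rho\|_{L^2}\big)\sqrt{3MK'}\Big)^2.
\]
Choose $S\ge1$ such that $S\ge4C_1^2$ and $\rho_S\le1/4$.

Three small parameters in $(0,1)$ remain. We will choose first $\delta$, then $r$, and last $\varepsilon_0$, each sufficiently small in terms of $(d,\kappa,M)$ and the preceding ones. \emph{From now on $C$ denotes a constant that depends only on $(d,\kappa,M)$, and not on $\delta,r,\varepsilon,N,T$.} For $k=1,2$, we say that $(B_k)$ holds on $[t_0,T]$ if, on $[t_0,T]\times\R^n$ and for all $i$,
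\begin{equation}
\|D\|\le kK,\qquad-k\delta I\le A\le kK'I,\qquad\|A\iota_i\|\le kr,\qquad\|V^i_t\|_\lip\le kr.\tag{$B_k$}
\end{equation}
Our goal is to show that $(B_2)$ implies $(B_1)$. We first record some consequences of $(B_2)$, which are proved in the Appendix.

\begin{lemma}\label{lem:coeff}
Let $(B_2)$ hold on $[t_0,T]$. Then on this interval:
\begin{enumerate}[(i)]
\item $\|\Lambda\|\le L_0$, $\|\nabla\beta\|+\|\nabla^3\varphi\|\le C$, and $y\mapsto\beta^i_t(y,x_{-i})$ satisfies \eqref{eq:class} for every $x_{-i}$;
\item $\beta^i$ and $\Lambda_i$ are $Cr$-Lipschitz in $x_{-i}$, and $\beta^{-i}$ is $Cr$-Lipschitz in $x_i$;
\item for every fixed $v\in\R^n$, $\ \sum_i\|\nabla_i(\nabla\beta\,v)\|^2\le C|v|^2$ and $\|\nabla_i(\nabla\beta\,v)\|\le C(|v_i|+r|v|)$.
\end{enumerate}
\end{lemma}

\subsection{Cavity measures}\label{sec:cavity}

Assume $(B_2)$ on $[t_0,T]$. Fix a starting time in $[t_0,T)$ and a starting point $x$. We shift time so that the starting time is $0$, and we let $S'$ be the minimum of $S$ and the remaining horizon. Let $X$ be the canonical process on $C([0,S'];\R^n)$ and $\PP$ the law of the diffusion with drift $\beta$ started at $x$.

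We regard the tangent process $\xi^v$ as a functional of the path $X$. We do the same for the block diagonal matrices $J_{s,t}$ defined by
\[
\partial_tJ_{s,t}=\Lambda_t(X_t)J_{s,t},\qquad J_{s,s}=I.
\]
We write $J_t=J_{0,t}$, with blocks $J^i_t$. For every path, $\|J_{s,t}\|\le C$ and $|\xi^v_t|\le C|v|$. Fields with a time index $t$ are evaluated at $X_t$ when they appear inside an expectation.

\begin{lemma}\label{lem:cavity}
For each $i$ there are a drift $a^i\in\cK(L_0)$ and a probability measure $\QQ_i$, equivalent to $\PP$, with the following properties. We write $\E_i$ and $\|\cdot\|_{p,i}$ for the expectation and the $L^p$ norm under $\QQ_i$.
\begin{enumerate}[(i)]
\item Under $\QQ_i$, $X^i$ is the diffusion with drift $a^i$ started at $x_i$, and it is independent of $X^{-i}$.
\item The density $Z_i=\De\PP/\De\QQ_i$ satisfies $\E_iZ_i^q\le2$ for $|q|\le16$, and $\|Z_i-1\|_{8,i}\le Cr$.
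\item If $\frac{\De}{\De t}\bar J^i_t=\nabla a^i_t(X^i_t)\bar J^i_t$ and $\bar J^i_0=I$, then $\|J^i_t-\bar J^i_t\|_{4,i}\le Cr$.
\end{enumerate}
\end{lemma}

\begin{proof}
The McKean--Vlasov system
\[
\dot z_t=\E\,\beta^i_t(z_t,\tilde X_t),\qquad\De\tilde X_t=\beta^{-i}_t(z_t,\tilde X_t)\De t+\De B^{-i}_t,\qquad(z_0,\tilde X_0)=(x_i,x_{-i}),
\]
has Lipschitz coefficients. It therefore has a unique solution, and $z$ is deterministic. Set $a^i_t(y)=\E\,\beta^i_t(y,\tilde X_t)$. By Lemma \ref{lem:coeff}(i), $a^i\in\cK(L_0)$. Let $\De Y_t=a^i_t(Y_t)\De t+\De B^i_t$ with $Y_0=x_i$, and let $\QQ_i$ be the law of $(Y,\tilde X)$. This gives (i). Since $\dot z=a^i_t(z)$, Gronwall's lemma gives $|Y_t-z_t|\le C\sup_{s\le S}|B^i_s|$.

The difference between the drifts under $\PP$ and under $\QQ_i$ has components
\[
\gamma^i_t=\beta^i_t(X_t)-a^i_t(X^i_t),\qquad\gamma^{-i}_t=\beta^{-i}_t(X_t)-\beta^{-i}_t(z_t,X^{-i}_t).
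\]
By Lemma \ref{lem:coeff}(ii), $|\gamma^{-i}_t|\le Cr|X^i_t-z_t|$. Under $\QQ_i$ and conditionally on $X^i$, both $\gamma^i_t$ and $\Lambda_i(t,X_t)-\nabla a^i_t(X^i_t)$ are centered $Cr$-Lipschitz functions of $\tilde X_t$. Moreover $\tilde X_t$ is a $C$-Lipschitz function of $B^{-i}$ for the Cameron--Martin norm. Gaussian concentration, applied to each of the at most $d^2$ entries, therefore yields
\begin{equation}\label{eq:subgauss}
\|\gamma_t\|_{p,i}+\|\Lambda_i(t,X_t)-\nabla a^i_t(X^i_t)\|_{p,i}\le Cr\sqrt p\qquad\text{for all }p\ge1.
\end{equation}
Item (iii) follows by Gronwall's lemma.

Summing the exponential series, \eqref{eq:subgauss} also gives $\E_i\exp\big(\int_0^{S'}|\gamma_t|^2\De t/(Cr^2)\big)\le2$. For small $r$, Novikov's criterion and Girsanov's theorem show that $Z_i=\exp(\int\ip{\gamma}{\De B}-\frac12\int|\gamma|^2\De t)$. By the Cauchy--Schwarz inequality,
\[
\E_iZ_i^q\le\Big(\E_i\exp\Big((2q^2-q)\int|\gamma|^2\De t\Big)\Big)^{1/2}\le2\qquad(|q|\le16).
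\]
Finally, $\|\log Z_i\|_{16,i}\le Cr$ by the Burkholder--Davis--Gundy inequality, and $|Z_i-1|\le|\log Z_i|(1+Z_i)$. This proves (ii).
\end{proof}

We write $\E$ and $\|\cdot\|_2$ for the expectation and the $L^2$ norm under $\PP$. By (ii) and H\"older's inequality, every random variable $\Xi$ satisfies
\begin{equation}\label{eq:change}
\|\Xi\|_2\le\sqrt2\,\|\Xi\|_{4,i},\qquad\|\Xi\|_{4/3,i}\le\sqrt2\,\|\Xi\|_2.
\end{equation}
The next lemma bounds the influence of each agent on the tangent process.

\begin{lemma}\label{lem:influence}
Let $|w|=1$, $t\le S'$, $\xi=\xi^w_t$ and $\xi^{(i)}=\E_i[\xi\,|\,X^{-i}]$. Then $\sum_i\|\xi-\xi^{(i)}\|_{4/3,i}^2\le C$. If $w_i=0$, then $\|\xi-\xi^{(i)}\|_{4/3,i}\le Cr$.
\end{lemma}

\begin{proof}
Define the path functional
\[
I_i=\int_0^t\big\|\nabla_i(\nabla\beta_s\,v)(X_s)\big|_{v=\xi^w_s}\big\|\De s.
\]
In the construction of $\QQ_i$, fix $\tilde X$ and view $\xi$ as a function of the path $B^i$. If $B^i$ is varied in the direction of a continuous path $k$, the derivative of $Y$ is bounded by $C\sup|k|$. By Duhamel's formula, the derivative of $\xi$ is then bounded by $CI_i\sup|k|$.

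We use the rotation argument of Maurey and Pisier \cite{Pi}. Let $B'$ be an independent copy of $B^i$ and $B^\theta=B^i\cos\theta+B'\sin\theta$. For each $\theta$, the processes $B^\theta$ and $\partial_\theta B^\theta$ are independent Brownian motions. Integrating over $\theta\in[0,\pi/2]$ and using Jensen's inequality and \eqref{eq:change}, we get
\[
\|\xi-\xi^{(i)}\|_{4/3,i}\le\|\xi(B^i)-\xi(B')\|_{L^{4/3}}\le C\|I_i\|_{4/3,i}\le C\|I_i\|_2.
\]
By Lemma \ref{lem:coeff}(iii), $\sum_iI_i^2\le C$ for every path. This proves the first claim. The $i$-th component of the tangent process solves $\dot\xi^i=\Lambda_i\xi^i-Q_i(A\xi)_i$, and $|(A\xi)_i|\le Cr$. If $w_i=0$, this component is thus bounded by $Cr$, and Lemma \ref{lem:coeff}(iii) gives $I_i\le Cr$.
\end{proof}

We can now replace the Jacobians of all the agents, simultaneously, by the small matrices of Lemma \ref{lem:one}. This is the key step.

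\begin{lemma}\label{lem:replace}
Let $|v|=1$ and $t\le S'$. There is a decomposition $J_tv=\zeta+\eta$ with $\|\zeta\|_2^2\le2\rho_t^2$ such that:
\begin{enumerate}[(i)]
\item $|\E\ip\eta{\nabla\psi(X_t)}|\le Cr\|\nabla\psi(X_t)\|_2$ for all $\psi\in C^1_\lip$;
\item $|\E\ip\eta{H\zeta}|+|\E\ip\eta{H\eta}|\le Cr$ for $H=A_t(X_t)$ and for $H=G(X_t)$;
\item $|\E\ip\eta{A_t\xi^v_t}|\le Cr$.
\end{enumerate}
Moreover:
\begin{enumerate}[(i),resume]
\item if $v=\iota_ie$, $|w|=1$, $w_i=0$ and $\sup_x\|A_t(x)\iota_i\|\le r_i$, then there is $\psi\in C^1_\lip$ with $|\nabla\psi|\le\rho_tr_i$ and
\[
\big|\E\ip{J_tv}{A_t\xi^w_t}-\partial_wP_{0,t}\psi(x)\big|\le Crr_i.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m^i_t$ be given by Lemma \ref{lem:one} for the drift $a^i$. Set
\[
\zeta^i=m^i_t(X^i_t)v_i,\qquad\eta=J_tv-\zeta,\qquad\bar\eta^i=\bar J^i_tv_i-\zeta^i.
\]
Both $\zeta^i$ and $\bar\eta^i$ depend only on the path $X^i$. Lemma \ref{lem:cavity} and \eqref{eq:change} give
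\[
\|\zeta\|_2^2\le2\rho_t^2,\qquad\|\bar\eta^i\|_{4,i}\le C|v_i|,\qquad\|\eta^i-\bar\eta^i\|_2\le Cr|v_i|.
\]

Call a random vector an \emph{$i$-gradient} if it belongs to $L^2(\PP)$ and has the form $\nabla_yf(X^i_t,X^{-i})$, where $f(\cdot,X^{-i})\in C^1_\lip(\R^d)$ for each path $X^{-i}$. If $\Phi'$ is an $i$-gradient, then conditioning on $X^{-i}$ and applying Lemma \ref{lem:one} gives
\begin{equation}\label{eq:orth}
\E_i\ip{\bar\eta^i}{\Phi'}=0.
\end{equation}
For any $\R^d$-valued $\Phi\in L^2(\PP)$ we can therefore write
\[
\E\ip{\eta^i}\Phi=\E\ip{\eta^i-\bar\eta^i}\Phi+\E\big[(1-Z_i^{-1})\ip{\bar\eta^i}\Phi\big]+\E_i\ip{\bar\eta^i}{\Phi-\Phi'}.
\]
By H\"older's inequality, $\|(1-Z_i^{-1})\bar\eta^i\|_2\le\|\bar\eta^i\|_{4,i}\|Z_i-1\|_{8,i}\|Z_i^{-1}\|_{4,i}^{1/2}\le Cr|v_i|$. We sum over $i$ and use the Cauchy--Schwarz inequality. For any $\R^n$-valued $\Phi\in L^2(\PP)$ and any $i$-gradients $\Phi'_i$, $i\le N$, this gives
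\begin{equation}\label{eq:key}
|\E\ip\eta\Phi|\le Cr\|\Phi\|_2+C\Big(\sum_i\|\Phi^i-\Phi'_i\|_{4/3,i}^2\Big)^{1/2}.
\end{equation}

Since $\nabla_i\psi(X_t)$ is an $i$-gradient, (i) follows. For (ii), let $H=\Off\nabla^2f(X_t)$, with $f=\varphi_t$ or $f=F$. For a fixed vector $y\in\R^n$,
\begin{equation}\label{eq:rowgrad}
(Hy)_i=\nabla_i\Big(\sum_{j\ne i}\ip{\nabla_jf}{y_j}\Big)(X_t).
\end{equation}
Hence $(H\zeta)_i$ and $(H\bar\eta)_i$ are $i$-gradients. Item (ii) follows from \eqref{eq:key} and $\|\eta-\bar\eta\|_2\le Cr$.

For (iii), take $\xi=\xi^v_t$, $\Phi=A_t\xi$ and $\Phi'_i=(A_t\xi^{(i)})_i$, which is an $i$-gradient by \eqref{eq:rowgrad}. Then $|\Phi^i-\Phi'_i|\le2r|\xi-\xi^{(i)}|$, and we conclude by \eqref{eq:key} and Lemma \ref{lem:influence}.

For (iv), let $\xi=\xi^w_t$ and define $\psi(y)=\E_i\ip{\zeta^i}{\nabla_i\varphi_t(X^i_t,y_{-i})}$. This function does not depend on $y_i$, and $|\nabla\psi|\le\rho_tr_i$. Write $\approx$ for equality up to an error of at most $Crr_i$. By Lemmas \ref{lem:cavity} and \ref{lem:influence}, and then by \eqref{eq:orth},
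\[
\E\ip{J^i_te}{(A_t\xi)_i}\approx\E_i\ip{\bar J^i_te}{(A_t\xi)_i}\approx\E_i\ip{\bar J^i_te}{(A_t\xi^{(i)})_i}=\E_i\ip{\zeta^i}{(A_t\xi^{(i)})_i}.
\]
Integrating first over $X^i$, we see that the last term equals
\[
\E_i\ip{\nabla\psi(X_t)}{\xi^{(i)}}=\E_i\ip{\nabla\psi(X_t)}\xi\approx\E\ip{\nabla\psi(X_t)}\xi=\partial_wP_{0,t}\psi(x).\qedhere
\]
\end{proof}

\subsection{Hessian bounds and contraction}\label{sec:hess}

\begin{prop}\label{prop:main}
The parameters $\delta,r,\varepsilon_0$ can be chosen, depending only on $(d,\kappa,M)$, so that $(B_1)$, \eqref{eq:hess} and \eqref{eq:grad} hold on $[0,T]$ whenever $F$ is Lipschitz and $\varepsilon\le\varepsilon_0$.
\end{prop}

\begin{proof}
In Steps 1--5 we assume $(B_2)$ on $[t_0,T]$ and prove the three conclusions on that interval. Step 6 removes the assumption. We keep the notation of Section \ref{sec:cavity}; recall that the starting time and point are arbitrary.

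Let $v,w$ be unit vectors and set $c_t=-Q_tA_t\xi^v_t$. Since $\nabla\beta=\Lambda-QA$,
\begin{equation}\label{eq:duhamel}
\xi^v_t=J_tv+\int_0^tJ_{s,t}c_s\De s.
\end{equation}
It\^o's formula and \eqref{eq:riccati} give three identities. The local martingales that appear in them are bounded, hence true martingales.
\begin{align}
\ip v{A_0v}&=\E\ip{J_{S'}v}{A_{S'}J_{S'}v}+\E\int_0^{S'}\ip{J_tv}{(G+R-AQA)J_tv}\De t,\label{eq:I1}\\
\ip v{A_0v}&=\E\ip{\xi^v_{S'}}{A_{S'}\xi^v_{S'}}+\E\int_0^{S'}\Big(\ip{\xi^v_t}{(G+R)\xi^v_t}+\ip{c_t}{Q^{-1}c_t}\Big)\De t,\label{eq:I2}\\
\ip v{A_0w}&=\E\ip{J_{S'}v}{A_{S'}\xi^w_{S'}}+\E\int_0^{S'}\ip{J_tv}{(G+R)\xi^w_t}\De t.\label{eq:I3}
\end{align}
If $S'<S$, then $S'$ is the terminal time and $A_{S'}=0$. In Steps 3--5 we therefore need to estimate the boundary terms only when $S'=S$.

\medskip\noindent\emph{Step 1: contraction.}
Let $\mathcal E=\E\int_0^{S'}|c_t|^2\De t$. By \eqref{eq:I2} and $(B_2)$,
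\[
M^{-1}\mathcal E\le2K'+C(\delta+\varepsilon)\le3K'.
\]
For small $r$, Lemma \ref{lem:replace}(i) gives $|\E\ip{J_tv}{\nabla\psi(X_t)}|\le2\rho_t\|\nabla\psi(X_t)\|_2$. By the Markov property we may also apply this bound conditionally from $(s,X_s)$, with the vector $c_s$. Then \eqref{eq:duhamel} yields
\[
|\partial_vP_{0,t}\psi(x)|\le\sigma_t\big(P_{0,t}|\nabla\psi|^2(x)\big)^{1/2},\qquad\sigma_t=2\rho_t+2\int_0^t\rho_{t-s}\|c_s\|_2\De s.
\]
By Young's convolution inequality and the definition of $C_1$,
\[
\sup_{t\le S'}\sigma_t^2\le C_1,\qquad\int_0^{S'}\sigma_t^2\De t\le C_1.
\]
The first bound shows that $|\nabla P_{s,t}\psi|^2\le C_1P_{s,t}|\nabla\psi|^2$ on every time interval of length at most $S$. We conclude as in Datko's theorem \cite{Da}. If $S'=S$, the second bound provides $t\le S$ with $\sigma_t^2\le C_1/S$. Hence
\begin{equation}\label{eq:half}
|\partial_vP_{0,S}\psi(x)|^2\le\frac{C_1}SP_{0,t}|\nabla P_{t,S}\psi|^2(x)\le\frac{C_1^2}SP_{0,S}|\nabla\psi|^2(x)\le\frac14P_{0,S}|\nabla\psi|^2(x).
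\end{equation}
Iterating gives \eqref{eq:grad} on $[t_0,T]$. Since $\|\nabla_iF_1\|_\lip\le\varepsilon+\varepsilon_i$, we deduce from \eqref{eq:V} and \eqref{eq:epsi} that $\|V^i_t\|_\lip\le C\sqrt\varepsilon\le r$.

\medskip\noindent\emph{Step 2: the diagonal blocks.}
Let $v=\iota_ie$ and $t\le t_1:=\min\{1/L_0,S'\}$. The difference $y_t=\xi^v_t-J_tv$ solves $\dot y=\nabla\beta\,y-QAJv$, and $|AJ_tv|\le Cr$. Thus $|\xi^v_t|\le\exp(L_0t)+Cr\le3$. We insert the first inequality of \eqref{eq:bismut} into \eqref{eq:U} on $[0,t_1]$. If $t_1<1/L_0$, the boundary term vanishes. In both cases
\[
|\partial_vU^i_0(x)|\le3M_1\sqrt{L_0}+6M(M_1+1).
\]
Adding the contribution of $V^i$ and using \eqref{eq:K}, we obtain $\|D_i\|\le K$.

\medskip\noindent\emph{Step 3: the upper bound on $A$.}
In \eqref{eq:I1} we drop the term $-AQA\le0$ and use $\|R\|\le Cr^2$. By Lemma \ref{lem:replace}(ii), we may replace $J_tv$ by $\zeta$ in the remaining quadratic forms, at a cost $Cr$. Therefore
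\[
\ip v{A_0v}\le2K'\cdot2\rho_S^2+4M\cdot2\|\rho\|_{L^2}^2+Cr\le\tfrac12K'+Cr\le K'.
\]

\medskip\noindent\emph{Step 4: the lower bound on $A$.}
If $S'<S$, then \eqref{eq:I2} gives $\ip v{A_0v}\ge-C\varepsilon\ge-\delta$. Otherwise, decompose $J_Sv=\zeta+\eta$ and set $\xi=\xi^v_S$ and $\hat\xi=\xi-\eta$. By \eqref{eq:duhamel}, $\|\hat\xi\|_2^2\le4\rho_S^2+C\mathcal E$. By Lemma \ref{lem:replace}(ii)--(iii),
\[
\E\ip\xi{A_S\xi}=\E\ip{\hat\xi}{A_S\hat\xi}+2\E\ip\eta{A_S\xi}-\E\ip\eta{A_S\eta}\ge-2\delta(4\rho_S^2+C\mathcal E)-Cr.
\]
Inserting this into \eqref{eq:I2} gives
\[
\ip v{A_0v}\ge(M^{-1}-C\delta)\mathcal E-\tfrac12\delta-C(r+\varepsilon)\ge-\delta,
\]
provided that $C\delta\le M^{-1}$ and $C(r+\varepsilon)\le\delta/2$.

\medskip\noindent\emph{Step 5: the rows of $A$.}
Let $r_i\le2r$ be the supremum of $\|A\iota_i\|$ over $[t_0,T]\times\R^n$. Since $\Diag A=0$, to bound $\|A_0\iota_i\|$ it suffices to take $v=\iota_ie$ and $w_i=0$ in \eqref{eq:I3}. The integral term is at most $C(\varepsilon_i+r_i^2)$ in absolute value. By Lemma \ref{lem:replace}(iv) and \eqref{eq:half}, the boundary term is at most $\frac12\rho_Sr_i+Crr_i$. Taking the supremum, we get
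\[
r_i\le(\tfrac18+Cr)r_i+C\varepsilon_i.
\]
Hence $r_i\le C\varepsilon_i$, and this is at most $r$ by \eqref{eq:epsi}. We have proved $(B_1)$ and \eqref{eq:hess} on $[t_0,T]$.

\medskip\noindent\emph{Step 6: continuation.}
At time $T$, $(B_1)$ holds trivially. Suppose that it holds on $[t_0,T]$. By Lemma \ref{lem:reg}, \eqref{eq:d2} and \eqref{eq:V}, there is a constant $C'$, depending on all the data but not on $t_0$, such that for $t\le t_0$
\[
\|\Gamma_t-P_{t,t_0}\Gamma_{t_0}\|\le C'(t_0-t),\qquad\|V^i_t\|_\lip\le e^{C'(t_0-t)}\big(r+C'(t_0-t)\big).
\]
The constraints that $(B_1)$ imposes on $\Gamma$ are convex, so $P_{t,t_0}\Gamma_{t_0}$ satisfies them. Hence $(B_2)$ holds on $[\max\{t_0-\vartheta,0\},T]$ for some $\vartheta>0$ independent of $t_0$. By Steps 1--5, so does $(B_1)$. After finitely many steps we reach time $0$.
\end{proof}

\subsection{The ergodic problem and the proof of Theorem \ref{thm:value}}

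We will use the following consequence of \eqref{eq:W2} twice. Let $(\nu_t)$ be any curve in $\cP_2$, and let $s=t_0<\dots<t_k=t$ be a partition whose steps have length one, except possibly for a shorter first step. By the triangle inequality,
\begin{equation}\label{eq:telescope}
W_2(\nu_t,\nu_sP_{s,t})\le C\sum_{j<k}e^{-\lambda(t-t_{j+1})}W_2(\nu_{t_{j+1}},\nu_{t_j}P_{t_j,t_{j+1}}).
\end{equation}

We also need a verification identity. Let $\phi$ be a smooth solution of the differential equation in \eqref{eq:HJB}, with bounded Hessian and any terminal value. For an admissible system, set $w_t=u_t+\nabla h(\nabla\phi_t(X_t))$ and $\cD_t=\ell(u_t)+u_t\cdot\nabla\phi_t(X_t)+h(\nabla\phi_t(X_t))$. It\^o's formula and Assumption \ref{ass:agents}(ii) give
\begin{equation}\label{eq:verif}
\mathcal C^{T,g}(u)=\int\phi_0\De\nu+\E\int_0^T\cD_t\De t+\E(g-\phi_T)(X_T),\qquad\frac{|w_t|^2}{2M}\le\cD_t\le\frac M2|w_t|^2.
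\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:value}]
\emph{Lipschitz costs.} Assume first that $F$ is Lipschitz. Proposition \ref{prop:main} and Kuwada's duality give (i), and (iii) for $\beta^T$. The function $\Phi_\tau=\varphi^T_{T-\tau}$ does not depend on $T\ge\tau$. Set $q(\tau)=\sup_{\tau'\le\tau}|\nabla\Phi_{\tau'}(0)|$. On $[T-\tau,T]$ the drift is $C$-Lipschitz and $|\beta_s(0)|\le C(\sqrt N+q(\tau))$. We apply \eqref{eq:telescope} to the constant curve $\delta_0$ and use \eqref{eq:W2}. For $T-\tau\le s\le t\le T$ this gives
\begin{equation}\label{eq:moment}
W_2(\nu P_{s,t},\delta_0)\le C\big(W_2(\nu,\delta_0)+\sqrt N+q(\tau)\big).
\end{equation}
The function $\partial_t\varphi$ has at most quadratic growth and solves $(\partial_t+\cL)\partial_t\varphi=0$, so $\partial_\tau\Phi_\tau=P_{T-\tau,T}F-h(0)$. Since $|\nabla F(x)|\le C(\sqrt N+|x|)$, \eqref{eq:grad} and \eqref{eq:moment} yield
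\[
|\partial_\tau\nabla\Phi_\tau(x)|\le Ce^{-\lambda\tau}\big(\sqrt N+|x|+q(\tau)\big).
\]
Taking $x=0$ and applying Gronwall's lemma, we get $q\le C\sqrt N$. Hence
\begin{equation}\label{eq:cauchy}
|\nabla\Phi_\tau(x)|\le C(\sqrt N+|x|),\qquad|\partial_\tau\nabla\Phi_\tau(x)|\le C(\sqrt N+|x|)e^{-\lambda\tau}.
\end{equation}

\emph{General costs.} By Lemma \ref{lem:trunc} in the Appendix, there are Lipschitz costs $F^k$ that coincide with $F$ on $\{|x|\le k\}$ and satisfy Assumption \ref{ass:cost} with $(2M,2\varepsilon)$. We define the final $\varepsilon_0$ as half the threshold of Proposition \ref{prop:main} for $2M$. All the bounds obtained so far then hold uniformly in $k$. By local parabolic estimates, a subsequence of the solutions converges locally uniformly, with all derivatives, to a smooth solution for $F$. The limit satisfies \eqref{eq:hess}, \eqref{eq:cauchy} and Lemma \ref{lem:coeff}(i). By \eqref{eq:verif}, it is the value function. The drifts converge locally in $C^1$ and are uniformly Lipschitz, so the diffusions and their tangent processes converge pathwise. Thus \eqref{eq:grad} passes to the limit by dominated convergence. Consequently \eqref{eq:W2} holds, and so does \eqref{eq:moment} with $q\le C\sqrt N$.

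\emph{The ergodic limit.} By \eqref{eq:cauchy} and the bound on third derivatives, $\Phi_\tau-\Phi_\tau(0)$ converges locally in $C^2$ to a function $\varphi^\infty$, and the gradients converge at the rate stated in (ii). By \eqref{eq:HJB}, $\partial_\tau\Phi_\tau$ converges locally uniformly. By \eqref{eq:cauchy}, its limit is a constant $\alpha$. So $(\alpha,\varphi^\infty)$ solves \eqref{eq:ergodic}, and $\varphi^\infty$ is smooth by elliptic regularity. The bounds \eqref{eq:hess}, \eqref{eq:grad}, \eqref{eq:W2} and \eqref{eq:moment} pass to this limit as before. This proves (ii) and (iii).

Let $P^\infty_t$ be the semigroup of $\beta^\infty$. By \eqref{eq:W2} it has an invariant law $\mu^\infty\in\cP_2$, which is unique by ellipticity. The moment bound follows from \eqref{eq:moment}. By martingale representation and \eqref{eq:grad},
\begin{equation}\label{eq:poincare}
P^\infty_t\psi^2-(P^\infty_t\psi)^2=\int_0^tP^\infty_s|\nabla P^\infty_{t-s}\psi|^2\De s\le CP^\infty_t|\nabla\psi|^2.
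\end{equation}
Letting $t\to\infty$ proves (iv).
\end{proof}

\subsection{Stability with respect to the final condition and the proof of Theorem \ref{thm:turnpike}}

For a general $g$ we have no uniform Hessian bound on $\varphi^{T,g}$. We compare costs instead, by cutting and pasting trajectories. Arguments of this kind are familiar in deterministic control, see for example \cite{EGPZ}.

Let $\beta$ be $\beta^T$ or $\beta^\infty$, and write an admissible system as $\De X_t=(\beta_t(X_t)+w_t)\De t+\De B_t$, with $\nu_t=\Law(X_t)$. By synchronous coupling, the $j$-th distance on the right of \eqref{eq:telescope} is at most $C\int_{t_j}^{t_{j+1}}(\E|w_s|^2)^{1/2}\De s$. Hence
\begin{equation}\label{eq:ISS}
W_2^2(\nu_t,\nu P_{0,t})\le C\int_0^te^{-\lambda(t-s)}\,\E|w_s|^2\De s.
\end{equation}
Unless stated otherwise, $w$ and $\cD$ now refer to $\phi_t=\varphi^\infty+\alpha(T-t)$, so that $w_t=u_t-u^\infty(X_t)$. We set
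\[
E(t)=\int_0^t\E|w_s|^2\De s,\qquad\bar E(t)=\int_0^te^{-\lambda(t-s)}\,\E|w_s|^2\De s.
\]

\begin{lemma}\label{lem:glue}
Let $(X,u)$ be admissible on $[0,T]$, and let $t\in[1,T]$, $t'\ge0$ and $\nu'\in\cP_2$. There is an admissible system $(X',u')$ with horizon $T'=t'+1+T-t$, initial law $\nu'$ and terminal law $\nu_T$ such that
\[
\E\int_0^{T'}\cD'_s\De s\le\E\int_t^T\cD_s\De s+C\big(W_2^2(\nu'P^\infty_{t'},\nu_{t-1})+E(t)-E(t-1)\big).
\]
\end{lemma}

\begin{proof}
We label the time interval of the new system as $[t-1-t',T]$. Up to time $t-1$, let $X'$ be the diffusion with drift $\beta^\infty$ and initial law $\nu'$. We realize it on an extension of the probability space so that $(X'_{t-1},X_{t-1})$ is an optimal coupling and so that, given $X_{t-1}$, this piece of path is independent of the original system. The increments of $B$ after time $t-1$ remain Brownian in the enlarged filtration, and we use them as the noise from then on.

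With $\Delta=X'_{t-1}-X_{t-1}$, set $X'_s=X_s+(t-s)\Delta$ on $[t-1,t]$ and $X'=X$ on $[t,T]$. Then $w'=0$ before time $t-1$ and $w'=w$ after time $t$. In between,
\[
w'_s=w_s+\beta^\infty(X_s)-\beta^\infty(X'_s)-\Delta,
\]
so $|w'_s|\le|w_s|+C|\Delta|$. The claim follows from the bounds on $\cD$ in \eqref{eq:verif}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turnpike}]
We first show that
\begin{equation}\label{eq:total}
E(T)\le C(\Theta(\nu)+\omega).
\end{equation}
Suppose that $g-\varphi^\infty$ is Lipschitz. We compare $u$ with the feedback $u^\infty$. By \eqref{eq:verif} and \eqref{eq:ISS},
\[
\frac{E(T)}{2M}\le\omega+\|g-\varphi^\infty\|_\lip\,W_2(\nu_T,\nu P^\infty_T)\le\omega+C\|g-\varphi^\infty\|_\lip\sqrt{E(T)}.
\]
Thus $E(T)\le C(\|g-\varphi^\infty\|_\lip^2+\omega)$. Suppose now that $g$ is Lipschitz. The same argument with $\phi=\varphi^T$ gives
\[
\E\int_0^T|u_t+\nabla h(\nabla\varphi^T_t(X_t))|^2\De t\le C(\|g\|_\lip^2+\omega).
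\]
By \eqref{eq:ISS} and \eqref{eq:moment}, $\sup_t\E|X_t|^2\le C(N+\|g\|_\lip^2+\int|x|^2\De\nu+\omega)$. Theorem \ref{thm:value}(ii) now bounds $E(T)$ by the same quantity. This proves \eqref{eq:total}. The same estimates show that the infimum of the cost is finite.

Next, for $t\in[1,T]$, we apply Lemma \ref{lem:glue} with $\nu'=\nu$ and $t'=t-1$. The new system has the same horizon, initial law and terminal law as $(X,u)$. By $\omega$-optimality, \eqref{eq:verif} and \eqref{eq:ISS},
\[
E(t)\le C\big(\omega+\bar E(t-1)+E(t)-E(t-1)\big)\le C_2(\omega+\bar E(t)).
\]
The resulting inequality is trivial for $t\le1$. The function $y=E-\bar E$ therefore satisfies
\[
y'=\lambda\bar E\ge\lambda'(y-C_2\omega),\qquad\lambda'=\lambda/C_2.
\]
It follows that $y(t)\le C_2\omega+e^{-\lambda'(T-t)}E(T)$. For $t\le T-1$ we have $y(t+1)\ge(1-e^{-\lambda})E(t)$, and for $t\ge T-1$ we use $E(t)\le E(T)$. Together with \eqref{eq:total}, this proves (i). Item (ii) follows from (i), \eqref{eq:ISS} and \eqref{eq:W2}.

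For (iii), set $\Psi_T(x)=\varphi^{T,g}_0(x)-\alpha T-\varphi^\infty(x)$. By \eqref{eq:verif}, $\Psi_T(x)$ is the infimum of $\E\int_0^T\cD_s\De s+\E(g-\varphi^\infty)(X_T)$ over the systems started at $x$. Let $T,T'\ge4$ with $|T-T'|\le1$. We apply Lemma \ref{lem:glue} to an $\omega$-optimal system for $(x,T)$, with $t=T/2$, $t'=T'-T/2-1$ and $\nu'=\delta_{x'}$. We bound the error by (i), (ii) and \eqref{eq:W2}, and let $\omega\to0$. For some $\lambda''>0$ this gives
\[
\Psi_{T'}(x')\le\Psi_T(x)+C\big(N+|x|^2+|x'|^2+\Theta(\delta_x)\big)e^{-\lambda''T}.
\]
The roles of $(x,T)$ and $(x',T')$ can be exchanged. Taking $x=x'=0$ shows that $\Psi_T(0)$ converges exponentially fast to a limit $c_g$. Taking $T'=T$ and $x'=0$ then gives (iii).
\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Take $\ell^i(u)=|u|^2/2$ and let $\mathcal H$ be the operator in the statement. Its potential is bounded below by a quadratic function, so it is essentially self-adjoint on $C_c^\infty$. By \eqref{eq:ergodic}, $\Omega=\exp(-\varphi^\infty-\kappa|x|^2/2)$ satisfies $\mathcal H\Omega=E_0\Omega$ with $E_0=\alpha+\kappa n/2$. Moreover $\beta^\infty=\nabla\log\Omega$, so $\Omega^2\De x$ is a reversible measure. The diffusion is elliptic and has an invariant law, hence $\Omega^2\De x$ is finite and proportional to $\mu^\infty$. For $f\in C_c^\infty$,
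\[
\ip{f\Omega}{(\mathcal H-E_0)f\Omega}_{L^2}=\frac12\int|\nabla f|^2\,\Omega^2\De x.
\]
The claim is now the Poincar\'e inequality of Theorem \ref{thm:value}(iv).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dist}]
As in \cite{JL}, consider the independent processes $Y^1,\dots,Y^N$ that solve the Lipschitz McKean--Vlasov system
\[
\De Y^i_t=a^i_t(Y^i_t)\De t+\De B^i_t,\qquad a^i_t(y)=\E\,\beta^{T,i}_t(y,Y^{-i}_t),\qquad Y_0=x.
\]
It corresponds to the feedbacks $u^i=a^i-b^i$. Each $a^i$ satisfies \eqref{eq:class}. By Lemma \ref{lem:one} and the computation \eqref{eq:poincare}, each $\Law(Y^i_t)$ satisfies a Poincar\'e inequality with constant $C$, and so do products of these laws. By \eqref{eq:hess}, $\beta^{T,i}$ is $C\varepsilon_i$-Lipschitz in $x_{-i}$. Hence $\E|a^i_t(Y^i_t)-\beta^{T,i}_t(Y_t)|^2\le C\varepsilon_i^2$. We conclude by \eqref{eq:verif} with $\phi=\varphi^T$.
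\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:reg}}

For fixed $N$ and Lipschitz $F$, the problem satisfies the assumptions of \cite{Con} in dimension $n$. By \cite[Prop.~3.1 and Lemma 3.1]{Con}, the value function is a classical solution of \eqref{eq:HJB} with bounded gradient, and the stated feedback is optimal. The usual verification argument shows that the value is the same for our class of admissible systems. Smoothness follows from local parabolic regularity.

To bound the Hessian at $(t,x)$, use the variable $y=x'-z_s$, where $\dot z=b(z)$ and $z_t=x$. In the cylinder $\{|y|\le1,\ t\le s\le\min(t+1,T)\}$, equation \eqref{eq:d1} becomes a backward heat equation with drift $b(z_s+y)-b(z_s)-\nabla h(\nabla\varphi)$. This drift, the source term and the solution $\nabla\varphi$ are bounded uniformly in $(t,x)$, and the solution vanishes at time $T$. The local gradient estimate for such equations bounds $\nabla^2\varphi_t(x)$ uniformly in $(t,x)$.\qed

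\subsection{Proof of Lemma \ref{lem:coeff}}

The bounds on $\Lambda$ and $\nabla\beta$ follow from $(B_2)$ and \eqref{eq:riccati}. Since $\Off\nabla\beta=-QA$, so do the claims on $\beta^i$ and $\beta^{-i}$ in (ii). If $x$ and $x'$ differ only in the $i$-th component, Lemma \ref{lem:UV} gives
\[
|\nabla h^i(\nabla_i\varphi_t(x))-\nabla h^i(\nabla_i\varphi_t(x'))|\le2MM_1+2Mr|x_i-x'_i|.
\]
Since $M_1\le K$, this proves \eqref{eq:class} as soon as $2Mr\le\kappa/2$.

For the remaining claims we use a smoothing estimate. Let $Y$ be a smooth $\R^n$-valued function on $[t_0,T]\times\R^n$ with $Y_T=0$, $|Y|\le\theta$ and $|(\partial_t+\cL)Y|\le\theta$. With $t'=\min\{t+1,T\}$,
\[
Y_t=P_{t,t'}Y_{t'}-\int_t^{t'}P_{t,s}(\partial_s+\cL)Y_s\De s.
\]
Summing \eqref{eq:bismut} over the components of a vector-valued $f$ gives $\|\nabla P_{t,s}f\|_{\rm HS}^2\le C(s-t)^{-1}P_{t,s}|f|^2$ for $s-t\le1$. Hence $\|\nabla Y_t\|_{\rm HS}\le C\theta$.

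We apply this to $Y=\Gamma v$. The right-hand side of \eqref{eq:d2} has norm at most $C$, because either $\nabla^2b=0$ or $|\nabla_i\varphi|\le M_1$ for all $i$. We also apply it to $Y=A\iota_ie$. Since $\Lambda$ and $R$ are block diagonal and $\varepsilon_i\le r$, the right-hand side of the equation for $A$ in \eqref{eq:riccati}, applied to $\iota_ie$, is bounded by $Cr|e|$. We obtain
\begin{equation}\label{eq:third}
\|\nabla(\Gamma v)\|_{\rm HS}\le C|v|,\qquad\|\nabla(A\iota_ie)\|_{\rm HS}\le Cr|e|.
\end{equation}
In particular $\|\nabla^3\varphi\|\le C$, which completes (i).

If $v_i=0$, the symmetry of third derivatives gives $\ip{e'}{\partial_vD_i\,e}=\partial_{\iota_ie'}\ip v{A\iota_ie}$. So \eqref{eq:third} implies $\|\partial_vD_i\|\le C(|v_i|+r|v|)$ for every $v$. The same bound holds for $|(\Gamma v)_i|$, by $(B_2)$. It therefore holds for
\[
\partial_v\Lambda_i=\nabla^2b^i[v_i]-\nabla^3h^i[(\Gamma v)_i]D_i-Q_i\partial_vD_i.
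\]
This completes (ii). The second bound in (iii) follows from
\[
\nabla_i(\nabla\beta\,v)=\partial_v(\nabla\beta\,\iota_i)=\iota_i\partial_v\Lambda_i-(\partial_vQ)A\iota_i-Q\,\partial_v(A\iota_i),
\]
because $\|\partial_vQ\|\le C|v|$. Finally, $\nabla\beta\,v=\nabla b\,v-Q\Gamma v$, so that
\[
\nabla(\nabla\beta\,v)=\nabla^2b[v]-\nabla^3h[\Gamma v]\,\Gamma-Q\,\nabla(\Gamma v).
\]
The matrices $\nabla^2b[v]$ and $\nabla^3h[\Gamma v]$ are block diagonal, with blocks bounded by $C|v_i|$ and $C|(\Gamma v)_i|$ respectively. Each of the three terms thus has Hilbert--Schmidt norm at most $C|v|$. This gives the first bound in (iii).\qed

\subsection{Approximation by Lipschitz costs}

\begin{lemma}\label{lem:trunc}
Let Assumption \ref{ass:cost} hold. For large $k$ there is a smooth Lipschitz cost $F^k=F_0+F_1^k$, equal to $F$ on $\{|x|\le k\}$, that satisfies Assumption \ref{ass:cost} with $(2M,2\varepsilon)$. Its coefficients \eqref{eq:epsi} are at most $\varepsilon_i+o(1)$ as $k\to\infty$.
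\end{lemma}

\begin{proof}
Let $l$ be the first order Taylor polynomial of $F_1$ at $0$, so that $|F_1-l|\le M|x|^2/2$ and $|\nabla(F_1-l)|\le M|x|$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set
\[
\chi_k(x)=\chi(\log|x|/\log k),\qquad F^k_1=l+\chi_k(F_1-l).
\]
Since $|x||\nabla\chi_k|+|x|^2\|\nabla^2\chi_k\|=O(1/\log k)$, we have $\nabla^2F^k_1=\chi_k\nabla^2F_1+O(1/\log k)$ in operator norm, uniformly in $x$. All the claims follow.
\end{proof}

\end{document}
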